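# Precession of tilted orbits around the rotating Melvin black hole: degeneracy of periods and field bounds from the jet of M87*

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the nodal precession of neutral particles around a rotating black hole in the Melvin magnetic field. Tilted spherical orbits do not exist for any nonzero field. We construct the spheroidal orbits that replace them, and give their energy, angular momentum and precession frequency to order $B^2$ for every spin and tilt. Contrary to an earlier conclusion, the field still acts on polar orbits. For slightly tilted orbits at $r\ge6M$ we treat the field exactly. We prove, for every spin and field strength, that the prograde precession frequency is strictly convex in $r^{-3/2}$ and that the retrograde one is strictly monotonic in $r$. Hence at most two orbits of either kind share a precession period. The period of the M87* jet then gives the sharp bound $BM<0.0118$ for a prograde disk, and $BM<0.06$ for a retrograde disk, whatever the spin and the warp radius.

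## I. INTRODUCTION

Horizon-scale imaging has made M87* a laboratory for strong gravity [1]. Radio monitoring over two decades shows that its jet precesses with a period of $11.24\pm0.47$ years, on a cone of half-opening angle about $1.25^\circ$ [2]. The natural explanation is the Lense–Thirring precession of a tilted accretion disk. Wei et al. [3] represented the disk by a spherical Kerr geodesic at the warp radius, and so turned the period into a relation between that radius and the spin. Extended disks that precess rigidly have been considered as well [4].

A black hole in a self-gravitating magnetic field is described by the solutions of Ernst and Wild [5,6]. There the field makes orbital planes precess even without spin [7]. Chen, Pan and Jing [8] applied the model of Ref. [3] to the rotating solution. They found numerically that the field speeds up the precession, that two radii can share one period, and that the observed period limits the field at the prograde spins they sampled. They also concluded that the magnetic effects vanish for polar orbits.

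Iyer and Chakraborty [9] later computed the equatorial frequencies. They give expansions to order $B^2$ and study the exact expressions numerically. Bizyaev [10] classified the orbits of the nonrotating solution, whose geodesic motion is not integrable. Loss of separability generally turns spherical orbits into spheroidal ones [11]. Wang, Meng and Wei [12] proved that spheroidal orbits of small amplitude exist near nonresonant circular orbits. They also excluded spherical orbits in the Kerr–Bertotti–Robinson spacetime, which is a different magnetized solution.

These works leave open which orbits precess at finite tilt in the rotating Melvin spacetime, how many orbits can share a period, and whether the field is bounded uniformly in the unknown spin and radius. The purpose of this paper is to answer these three questions. The results at finite tilt are perturbative in the field. Those at small tilt are exact in the field and cover all radii $r\ge6M$, including the range of warp radii used in Refs. [3,8].

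In Sec. II we exclude spherical orbits and construct spheroidal ones. In Sec. III we derive the precession frequency, count the orbits with a given period and obtain the constraints from M87*. Section IV contains our conclusions.

## II. SPHEROIDAL ORBITS AROUND A ROTATING BLACK HOLE IMMERSED IN MELVIN MAGNETIC FIELD

We set $M=1$, $b=B^2/4$ and $s=\sin^2\theta$, and take $|a|\le1$. In the coordinates of Ref. [8], the Ernst–Wild metric is

$$
ds^2=|\Lambda|^2\Sigma\Big(-\frac{\Delta}{\mathcal A}dt^2+\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\mathcal A s}{\Sigma|\Lambda|^2}(d\varphi-\omega\,dt)^2 ,\tag{1}
$$

with $\Sigma=r^2+a^2-a^2s$, $\Delta=r^2-2r+a^2$, $\mathcal A=(r^2+a^2)^2-a^2\Delta s$ and

$$
\Lambda=1+\frac{b\mathcal A s}{\Sigma}-2iab\cos\theta\Big(2+s+\frac{a^2s^2}{\Sigma}\Big),\qquad 
\omega=\frac{2ar}{\mathcal A}-\frac{ab^2(16a^2+\Delta\,\Xi)}{r^2+a^2},\tag{2}
$$

$$
\Xi=-8r(1-s)(2+s)-6rs^2+\frac{2a^2s^3(r^3+a^2r+2a^2)+4a^2(1-s)\big[(r^2+a^2)(2+s)^2-4a^2s\big]}{\mathcal A}.\tag{3}
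$$

We work outside the horizon $r_+=1+\sqrt{1-a^2}$. The particle has energy $E$ and angular momentum $L\ge0$, so that $a<0$ describes retrograde motion.

Define a Mino-type parameter [13] by $d\tau=\Sigma|\Lambda|^2d\lambda$. Timelike geodesics are the solutions with $H=0$ of the Hamiltonian

$$
2H=\Delta p_r^2+p_\theta^2+V,\qquad 
V=-\frac{\mathcal A}{\Delta}(E-\omega L)^2+\frac{\Sigma^2|\Lambda|^4L^2}{\mathcal A s}+\Sigma|\Lambda|^2 ,\tag{4}
$$

together with $dt/d\lambda=-\frac12\partial_EV$ and $d\varphi/d\lambda=\frac12\partial_LV$.

We first ask whether $r$ can stay constant while $\theta$ varies. This requires $\partial_rV=0$ on an interval of $s$. Since $V$ is rational in $s$, the derivative must then vanish identically in $s$, and we may examine $s\to\infty$.

For $a\neq0$ the $s^2$ terms of $\Xi$ cancel, so $\omega=O(s)$. Also $\Sigma\simeq-a^2s$, $\mathcal A\simeq-a^2\Delta s$ and $|\Lambda|^2\simeq b^2\Delta^2s^2$. The leading term of $V$ is therefore $-a^2b^4L^2\Delta^3s^4$ if $L\ne0$, and $-a^2b^2\Delta^2s^3$ if $L=0$. For $a=0$, the coefficient of $s^2$ in $V$ is $b^2r^6(1+4bL^2)$. In each case the radial derivative is nonzero for $r>r_+$. Thus *for $B\neq0$ there is no tilted spherical timelike geodesic outside the horizon.*

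To find the orbits that take their place, we expand $V=V_0+B^2V_1+O(B^4)$:

$$
V_0=-\frac{P^2}{\Delta}+\frac{(L-aEs)^2}{s}+\Sigma,\qquad V_1=L^2\Sigma+\frac{\mathcal A s}{2},\tag{5}
$$

where $P=E(r^2+a^2)-aL$. The Kerr part $V_0$ is the sum of a function of $r$ and a function of $\theta$.

Let $\xi\in(0,\pi/2]$ be the tilt angle, and put $c=\cos\xi$ and $L=\ell c$. A subscript $\xi$ denotes the value at the turning point $s=c^2$. We trade $E$ and $\ell$ for $m$ and $n$, defined by

$$
P=\Delta m,\quad \ell-acE=nm,\qquad\text{so that}\quad E=\frac{m(\Delta+acn)}{\Sigma_\xi}.\tag{6}
$$

The conditions $V_{0\xi}=\partial_rV_0=0$ for a Kerr spherical orbit become

$$
m^2(\Delta-n^2)=\Sigma_\xi,\qquad (n+ac)^2=r-\frac{a^2\sin^2\xi}{r}.\tag{7}
$$

The last expression exceeds $c^2$. Its positive square root is therefore a simple root, and the two conditions are independent as functions of $(E,\ell)$. This root gives $\ell\Sigma_\xi=m[(n+ac)(r^2+a^2)-2acr]>0$.

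We consider orbits with $\varepsilon=1-E^2>0$, which include all stable and marginally stable ones [14]. With $\cos\theta=\sin\xi\cos\chi$, the polar motion obeys $(d\chi/d\lambda)^2=\ell^2+a^2\varepsilon s$. A quarter of a polar cycle therefore takes $\lambda\le\pi/(2\ell)$.

Let $\Upsilon$ be the radial epicyclic frequency with respect to $\lambda$, and let $Q=(\ell^2+a^2\varepsilon)\sin^2\xi$ be the Carter constant. The Kerr radial polynomial [14], in a variable $z$, factorizes as

$$
R(z)=-(z-r)^2\big(\varepsilon z^2-qz+a^2Q/r^2\big),
$$

and $\Upsilon^2$ is the last factor at $z=r$. From $R(r_+)\ge0$ we get $q\ge\varepsilon$. The coefficient of $z^2$ in $R$ is $-(a^2\varepsilon+L^2+Q)$, so

$$
\Upsilon^2=a^2\varepsilon+L^2+Q-3qr\le\ell^2+2\varepsilon-3\varepsilon<\ell^2 .\tag{8}
$$

We now apply Poincaré's continuation method for symmetric periodic orbits. Start a particle at $\theta=\pi/2-\xi$ with $p_r=p_\theta=0$. In the polar case, start it on the axis with $p_r=0$ and $p_\theta=\ell$. Take the starting radius, $E$ and $\ell$ as unknowns, and impose three conditions:

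1. $H=0$.
2. $p_r=0$ at the first equatorial crossing.
3. The $\lambda$-average of the radius up to that crossing has a prescribed value $r$.

By time reversal and equatorial reflection, every solution is periodic in the $(r,\theta)$ plane.

At $B=0$ a variation of the unknowns gives $d^2\delta r/d\lambda^2+\Upsilon^2\delta r=\text{const}$. Hence $d\delta r/d\lambda\propto\sin(\Upsilon\lambda)/\Upsilon$. By Eq. (8) this function is nonzero at the crossing, also when $\Upsilon^2\le0$. The second condition then makes $\delta r$ constant, and the third makes it zero. It follows that $\delta(\partial_rV_0)=0$, while the first condition gives $\delta V_{0\xi}=0$. So $\delta E=\delta\ell=0$, and the implicit function theorem applies.

*For small $B$, every Kerr spherical orbit with $E<1$ continues to a locally unique symmetric spheroidal orbit of the same mean radius and tilt, analytic in $B^2$.* This includes polar and marginally stable orbits.

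On such an orbit $p_r=O(B^2)$, and the radius deviates from $r$ by $O(B^2)$ with zero mean. Let $\langle\cdot\rangle$ denote the $\lambda$-average. Since $\partial_rV_0$ does not depend on $\theta$, the constraint and the averaged radial equation give, up to $O(B^4)$,

$$
(V_0+B^2V_1)_\xi=0,\qquad \partial_rV_0+B^2\langle\partial_rV_1\rangle=0 .\tag{9}
$$

In the variables (6), and to the same accuracy, these are

$$
m^2(\Delta-n^2)=\Sigma_\xi(1+B^2L^2)+\tfrac12B^2c^2\mathcal A_\xi,\qquad
(n+ac)^2=r-\frac{a^2\sin^2\xi}{r}+B^2\kappa(\Delta-n^2),\tag{10}
$$

$$
\kappa=(r^2+a^2)\langle s\rangle-\frac{a^2(r-1)}{2r}\langle s^2\rangle-\frac{c^2\mathcal A_\xi}{2\Sigma_\xi}.\tag{11}
$$

Kerr values may be used in the terms multiplied by $B^2$, so Eqs. (6), (10) and (11) give $E$ and $L$ explicitly.

The radial oscillation enters the $\theta$ equation only at order $B^4$. The polar motion is therefore $(d\chi/d\lambda)^2=G$, where

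$$
G=\ell^2+\gamma s,\qquad 
\gamma=a^2(1-E^2)+B^2\Big[a^2L^2-\tfrac12(r^2+a^2)^2+\tfrac12a^2\Delta(s+c^2)\Big].\tag{12}
$$

The averages are $\langle f\rangle=\oint fG^{-1/2}d\chi\big/\oint G^{-1/2}d\chi$, with $s=1-\sin^2\xi\cos^2\chi$. Their expansions to order $B^2$ reduce to complete elliptic integrals.

For a polar orbit, Eq. (10) gives

$$
E=E_{\rm Kerr}\big(1+\tfrac12B^2\kappa\big)+O(B^4),\qquad \kappa\ge r^2\langle s\rangle>0 .\tag{13}
$$

The field thus raises the least energy of the polar family, a quantity that does not depend on how the radius is defined. The vanishing effect reported in Ref. [8] comes from balancing the radial force only at the turning point. For a polar orbit that point lies on the axis, where $V_1=0$.

For $a=0$ we have $\kappa=r^2/2$ at every tilt, and

$$
E=\frac{r-2}{\sqrt{r(r-3)}}\Big[1+\frac{B^2r^2}{4}\Big(1+c^2\frac{r-1}{r-3}\Big)\Big]+O(B^4).
$$

The marginally stable orbit lies where $\partial(E,L)/\partial(r,c)=0$. There both $\partial_cE$ and $\partial_rL$ are $O(B^2)$, so the condition is $\partial_rE=O(B^4)$. Its mean radius is

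$$
r=6-432B^2(1+\cos^2\xi)+O(B^4).\tag{14}
$$

The polar shift is therefore half the equatorial one.

## III. PRECESSION OF SPHEROIDAL ORBITS AND CONSTRAINTS FROM M87*

Following Refs. [3,8], we define the precession frequency by $\omega_t=(\Delta\varphi-2\pi)/T_\theta$. Here $\Delta\varphi$ and $T_\theta$ are the increments of $\varphi$ and $t$ over one polar cycle. The radial oscillation averages out at order $B^2$, so we may use

$$
\frac{d\varphi}{d\lambda}=a(m-E)+\frac Ls+B^2L\Sigma,\qquad \frac{dt}{d\lambda}=(r^2+a^2)m+aL-a^2Es .
$$

Now $\oint c\,d\chi/s=2\pi$ and $\ell-\sqrt G=-\gamma s/(\ell+\sqrt G)$. For every spin and tilt we obtain

$$
\omega_t=\frac{\big\langle a(m-E)+B^2L\Sigma-c\gamma/(\ell+\sqrt G)\big\rangle}{(r^2+a^2)m+aL-a^2E\langle s\rangle}+O(B^4).\tag{15}
$$

For $a=0$ this reduces to

$$
\omega_t=\tfrac14B^2\sqrt r\,(r+1)\cos\xi+O(B^4).\tag{16}
$$

Substituting $a=0.8$ and $r=10$ in Eq. (15) gives $\omega_t\simeq1.3757\times10^{-3}+6.341B^2$ at $\xi=\pi/4$, and $\omega_t\simeq1.5319\times10^{-3}+1.530B^2$ at $\xi=4\pi/9$. Table I shows that the numbers of Ref. [8] are accurate in these examples, although the orbits are not spherical.

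**TABLE I.** Values of $10^3\omega_t$ for $a=0.8$ and $r=10$.

| $B$ | $\xi=\pi/4$, Eq. (15) | Ref. [8] | $\xi=4\pi/9$, Eq. (15) | Ref. [8] |
|---|---|---|---|---|
| 0 | 1.3757 | 1.3757 | 1.5319 | 1.5319 |
| 0.005 | 1.5342 | 1.5342 | 1.5701 | 1.5702 |
| 0.01 | 2.0098 | 2.0099 | 1.6849 | 1.6854 |

The degeneracy of periods comes from the competition between frame dragging and the growing term (16). To control the errors at large radii, fix $a\ne0$ and $\xi<\pi/2$, and put $x=r^{-1/2}$ and $\beta=B^2r^3$. Measure the radial coordinate in units of $r$, and write $E=1+x^2\mathcal E$ and $L=\tilde L/x$.

The rescaled Hamiltonian $x^2H$ is analytic at $x=\beta=0$, where it describes the Kepler problem. There $\Upsilon=\ell$, so the continuation argument of Sec. II still applies. Hence $\Delta\varphi$ and $x^3T_\theta$ are analytic in $(x,\beta)$ near the origin. Equations (15) and (16) fix the leading terms:

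$$
\omega_t=\frac{2a}{r^3}f_1(x)+\frac c4B^2r^{3/2}f_2(x,\beta),\tag{17}
$$

where $f_1$ and $f_2$ are analytic and equal to 1 at the origin.

For $a>0$, the derivative $d\omega_t/dr$ is the sum of a negative and a positive term. The ratio of their magnitudes is $cB^2r^{9/2}/(16a)$ times another such function, so it increases strictly with $r$ while $x$ and $\beta$ are small. For small $B$, then, $\omega_t$ has exactly one critical point in this zone. It is a minimum, with

$$
r_*\simeq\Big(\frac{16a}{B^2\cos\xi}\Big)^{2/9},\qquad \omega_{\min}\simeq6a^{1/3}\Big(\frac{B^2\cos\xi}{16}\Big)^{2/3},\tag{18}
$$

up to relative errors $O(B^{2/9})$. *At every tilt below $\pi/2$ this zone has a longest prograde period, and each slightly shorter period belongs to exactly two of its orbits.*

The tilt of M87* is small, so we now take $\xi\to0$ and treat the field exactly. In this limit $\omega_t=\Omega_\varphi-\Omega_\theta$, the difference between the orbital and vertical epicyclic frequencies of a circular orbit. Solving $H=0$ for $E$ gives the Hamiltonian for evolution in $t$,

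$$
E=\omega L+\sqrt{\Delta s}\,\Big[L^2\Gamma^2+\Gamma+\frac{\Delta p_r^2+p_\theta^2}{\mathcal A s}\Big]^{1/2},\qquad \Gamma=\frac{\Sigma|\Lambda|^2}{\mathcal A s}.\tag{19}
$$

Let a prime denote $d/dr$, and define

$$
X=r^2+a^2+\frac{2a^2}{r},\quad y=bX,\quad \eta=\frac{1-y}{1+y},\quad k=2a\Big(3+\frac{a^2}{r^2}\Big),\quad \Psi=2ab^2\Big(3r-6-\frac{a^2}{r}\Big).
$$

On the equator, Eqs. (2) and (3) give

$$
\Gamma=\frac{(1+y)^2}{X},\qquad \omega=\frac{2a}{rX}+\Psi,\qquad \frac{\Gamma'}{\Gamma}=-\frac{\eta X'}{X},\qquad \frac{\omega'}{\Gamma}=-\frac{\eta k}{X},
$$

$$
\frac{\partial_\theta^2\Gamma}{2\Gamma}=\eta\Big[1+\frac{2a^2(r^2+a^2)}{r^3X}\Big]+\frac{b^2k^2}{(1+y)^2},\qquad 
\frac{\partial_\theta^2\omega}{\Gamma}=-\frac{4\eta a^3\Delta}{r^3X}+\frac{2b^2k\Delta X'}{(1+y)^2}.
$$

Let $v=L\Gamma/\sqrt{L^2\Gamma^2+\Gamma}<1$ be the orbital speed, and put $U=v\sqrt\Delta/X$ and $J=\Delta/X+XU^2$. The equations $\partial_rE=0$, $\Omega_\varphi=\partial_LE$ and $\Omega_\theta^2=\partial_{p_\theta}^2E\;\partial_\theta^2E$ read

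$$
\eta(X'J+2kU)=2(r-1),\qquad \Omega_\varphi=\omega+(1+y)^2U,\qquad 
r^2\Omega_\theta^2=U\frac{\partial_\theta^2\omega}{\Gamma}+J\frac{\partial_\theta^2\Gamma}{2\Gamma}-\frac\Delta X .\tag{20}
$$

From now on $r\ge6$. We use the abbreviations $w=r^{-3/2}$, $e=aw$, $d=a^2/r^2$ and $p=k/(X'\sqrt\Delta)$. Note that $X'=2r(1-e^2)$ and $|p|<1/r$.

The first of Eqs. (20) says that $\eta(1+v^2+2pv)=2(r-1)X/(\Delta X')$. The right side exceeds $1+1/r$, so $v<1$ forces $\eta>1/2$, that is, $y<1/3$. All circular orbits with $r\ge6$ thus lie in the region

$$
r\ge6,\qquad 0<y\le\tfrac13 ,\tag{21}
$$

which is an interval of $r$ at fixed $a$ and $B$. The positive root for $U$ is

$$
U=\frac{wS}{1-e^2}-\frac{k}{XX'},\qquad S^2=1+\frac{2br^2(r-1)(1-e^2)}{1-y}.\tag{22}
$$

A label K will denote the Kerr value at the same $r$ and $a$. Put

$$
W=U-U_{\rm K}=\frac{2b\sqrt r\,(r-1)}{(1-y)(1+S)},\qquad Y=yU .
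$$

We eliminate $J$ from the last of Eqs. (20) with the first. The terms without an explicit factor $b^2$ are then affine in $\eta U$, and $\eta U-U_{\rm K}=W-2Y/(1+y)$. The exact frequencies are

$$
\Omega_\varphi=\Omega_{\rm K}+W+2Y+yY+\Psi,\qquad \Omega_\theta^2=wF,\qquad F=F_{\rm K}-gW+g_1Y+g_2Y+C,\tag{23}
$$

where

$$
\Omega_{\rm K}=\frac w{1+e},\qquad F_{\rm K}=\frac{w(1-4e+3d)}{(1+e)^2},\qquad g=\frac{2e(3+3d+2e^2)}{1-e^2},
$$

$$
g_1=\frac{2g}{1+y},\qquad g_2=\frac{2bk\Delta X'(1-p^2)}{\sqrt r\,X(1+y)^2},\qquad C=\frac{2b^2k^2(r-1)}{\sqrt r\,X'(1-y^2)}.
$$

Their $B^2$ terms agree with Eqs. (27) and (31) of Ref. [9]. The point of the form (23) is that each of the five terms of $\Omega_\varphi$ can be compared with the corresponding term of $F$.

We collect the estimates needed in the region (21). Let $D=r\partial_r$ at fixed $a$ and $b$, and let

$$
\mathcal D=D(D+\tfrac32)=\tfrac94w^2\partial_w^2 .
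$$

Write $[f]=D\ln|f|$ and $\{f\}=D^2\ln|f|$. Both are additive on products, and

$$
\mathcal Df=f\big([f]^2+\tfrac32[f]+\{f\}\big),\qquad \mathcal D(fh)=f\mathcal Dh+h\mathcal Df+2DfDh .
$$

We split $Y=Y_1-Y_2$, with $Y_1=ywS/(1-e^2)$ and $Y_2=bk/X'$. Table II follows from $d\le1/36$, $e^2\le1/216$ and $y\le1/3$, by differentiating each factor and adding.

**TABLE II.** Ranges of logarithmic derivatives in the region (21).

| $f$ | $[f]$ | $\{f\}$ |
|---|---|---|
| $X$, $y$ | $1.916$ to $2$ | $0$ to $0.195$ |
| $k$ | $-0.019$ to $0$ | $0$ to $0.038$ |
| $1-e^2$ | $0$ to $0.014$ | $-0.043$ to $0$ |
| $\Delta$ | $2$ to $2.5$ | $\le0$ |
| $1+y$ | $0$ to $0.5$ | $\ge0$ |
| $1-p^2$ | $0$ to $0.05$ | $\le0$ |
| $g$ | $-1.58$ to $-1.5$ | $0$ to $0.19$ |
| $g_1$ | $-2.08$ to $-1.5$ | $\le0.19$ |
| $g_2$ | $-0.52$ to $1.15$ | $\le0.04$ |
| $C$ | $-0.56$ to $0.2$ | $\le2.42$ |
| $Y_2$ | $-1.04$ to $-1$ | $\le0.081$ |

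The functions $g$, $g_1$, $g_2$, $\Psi$ and $Y_2$ have the sign of $a$. Using $\Delta\le(r-1)^2$, we also have

$$
|g|\le6.22|e|,\qquad |g_2|\le\frac{24|e|(1-1/r)^2y}{(1+y)^2}\le1.14y,\qquad 0\le C\le2.81|a|b^2r,\tag{24}
$$

$$
b\sqrt r\,S\le Y_1\le1.042\,b\sqrt r\,S,\qquad |Y_2|\le\frac{3|e|Y_1}{S}\le0.205Y_1,\qquad 1-3|e|\le\frac{U_{\rm K}}w\le1.21 .\tag{25}
$$

Next put $\sigma=1/S$ and $\zeta=[S^2-1]=3+\iota_0+\iota_1$, where

$$
\iota_0=\frac1{r-1}+[1-e^2]\le\frac{1.07}{r-1},\qquad \iota_1=\frac{[X]\,y}{1-y}.
$$

Differentiation gives $D\iota_0\ge-1.5\iota_0$ and $D\iota_1\ge1.9\iota_1$. From Eq. (22),

$$
S^2-1\le\frac{2(r-1)\iota_1}{[X]}\le r-1,\qquad [S]=\tfrac12\zeta(1-\sigma^2),\qquad \{S\}\ge-0.11[S].\tag{26}
$$

In particular $\sigma\ge x=r^{-1/2}$.

Finally, let $K=F/w$ and $\vartheta=1/(2\sqrt K)$. We have $F=F_{\rm K}-g(\eta U-U_{\rm K})+g_2Y+C$. The bounds above give $|g_2|Y\le1.5|e|U\le0.28w$ and $C\le0.03w$.

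- For $a\ge0$ we have $0.638\le K_{\rm K}\le1$. Since $J\ge2U\sqrt\Delta$, Eq. (20) gives $\eta U\le0.513/r$. Hence $g(\eta U-U_{\rm K})/w\le6.22(0.513x^2-0.79x^3)\le0.198$. Also $gU_{\rm K}/w\le0.52$. So $0.44\le K<2$.
- For $a\le0$ we have $K_{\rm K}\ge1+6|e|$ and $|g|U_{\rm K}/w\le7.53|e|$. So $K>0.6$.

The orbits are therefore vertically stable, and

$$
\vartheta<0.76,\qquad \vartheta|g|\le4.73x^3<0.33,\qquad \vartheta|g_1|\le0.65,\qquad \vartheta|g_2|\le0.87y .\tag{27}
$$

For $a\ge0$ we also have $\vartheta>0.35$.

We can now treat the prograde case $a\ge0$. From $\Omega_\theta=\sqrt{wF}$,

$$
\partial_w^2\Omega_\theta=\vartheta\,\partial_w^2F-\frac{(w\partial_wF-F)^2}{4(wF)^{3/2}}\le\vartheta\,\partial_w^2F ,
$$

so that

$$
\begin{aligned}
\mathcal D\omega_t\ge{}&\big(\mathcal D\Omega_{\rm K}-\vartheta\mathcal DF_{\rm K}\big)+\big(\mathcal DW+\vartheta\mathcal D(gW)\big)+\big(2\mathcal DY-\vartheta\mathcal D(g_1Y)\big)\\
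&+\big(\mathcal D(yY)-\vartheta\mathcal D(g_2Y)\big)+\big(\mathcal D\Psi-\vartheta\mathcal DC\big).
\end{aligned}\tag{28}
$$

We show that none of the five brackets is negative.

(i) We have $\partial_w^2\Omega_{\rm K}=-2a/(1+e)^3$ and

$$
\partial_w^2F_{\rm K}=\frac{a}{(1+e)^4}\Big[-12+18e+\tfrac{28}3(ax-d)-\tfrac23de\Big]\le-\frac{6.9a}{(1+e)^4}.
$$

Since $6.9\vartheta>2(1+e)$, the first bracket is nonnegative.

(ii) Put $Z=w(S-1)=(1-e^2)W$. Then

$$
\frac{DZ}{Z}=\frac{\zeta\sigma+\iota_0+\iota_1}{2},\qquad 
\frac{\mathcal DZ}{Z}=\frac{1+\sigma}{4}\big[\zeta^2\sigma^2+\zeta(\iota_0+\iota_1)+2D\zeta\big],\tag{29}
$$

and therefore

$$
\frac{\mathcal DZ}{DZ}\ge\frac{1+\sigma}{2}\cdot\frac{\zeta^2\sigma^2+6.8\iota_1}{\zeta\sigma+\iota_0+\iota_1}.
$$

If $\iota_1\ge\iota_0$, the last fraction is at least $\min(\zeta\sigma,3.4)\ge3x$. If $\iota_1<\iota_0$, Eq. (26) gives $\sigma>0.68$, and the fraction exceeds $4/2.43>3x$. In both cases $\mathcal DZ/DZ\ge1.5x(1+x)$.

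The factors $1/(1-e^2)$ and $g/(1-e^2)$ are convex in $w$. By the product rule, the second bracket is positive if $\mathcal DZ/DZ$ exceeds

$$
2[1-e^2]+\frac{3.16\,\vartheta g}{1+\vartheta g}\le6.03x^6+\frac{15x^3}{1+4.73x^3}\le4.81x^2 .
$$

This holds because $1.5(1+x)>4.81x$ for $x\le6^{-1/2}$.

(iii) Table II and Eq. (26) give $[Y_1]\ge0.4+[S]$ and $\{Y_1\}\ge-0.11[S]$. Hence $\mathcal DY_1\ge0.76Y_1$. The table also gives $DY_2\le0$ and $\mathcal DY_2\le0$. So $DY>0$ and $\mathcal DY\ge0.76Y$. Since $Dg_1\le0$ and $\mathcal Dg_1\le1.4g_1$, the third bracket is at least $(1.35\times0.76-0.65\times1.4)Y>0$.

(iv) The product rule gives

$$
\mathcal D(yY)\ge y(\mathcal DY+3.8DY+6.5Y),\qquad \vartheta\mathcal D(g_2Y)\le0.87y(\mathcal DY+2.3DY+3.1Y),
$$

so the fourth bracket is positive.

(v) We have $\mathcal D\Psi\ge15ab^2r$, while $\vartheta\mathcal DC\le2.8\vartheta C\le6ab^2r$.

Thus *for $0\le a\le1$ and every $B\ne0$, the frequency $\omega_t$ is a strictly convex function of $r^{-3/2}$ throughout the region (21).*

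For the retrograde case $a\le0$, concavity of the square root gives $\Omega_\theta\ge\Omega_{\theta\rm K}+\vartheta(F-F_{\rm K})$. We insert this in $D\omega_t=D\Omega_\varphi+\frac32\Omega_\theta-\vartheta wDK$ and use $wDK=(D+\frac32)F$. The result is

$$
D\omega_t\ge\big(D\Omega_{\rm K}+\tfrac32\Omega_{\theta\rm K}-\vartheta wDK_{\rm K}\big)+D(\Omega_\varphi-\Omega_{\rm K})-\vartheta D(F-F_{\rm K}).\tag{30}
$$

The first bracket is nonnegative, because $K_{\rm K}\ge(1+e)^{-4}$ and $DK_{\rm K}\le0$. The rest consists of the last four brackets of Eq. (28), with $D$ in place of $\mathcal D$.

Equation (29) gives $DW\ge1.5\sigma W$, and $W\ge5b\sqrt r\,\sigma$. Hence

$$
DW+\vartheta D(gW)\ge0.67DW\ge4.8\sigma^3Y_1 .
$$

Table II and Eqs. (25) and (26) give $DY\ge(1.685-1.5\sigma^2)Y_1>0$ and $Y\le1.205Y_1$. Hence

$$
2DY-\vartheta D(g_1Y)\ge2DY-0.65\times2.08\,Y\ge(1.74-3\sigma^2)Y_1 .
$$

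The sum of these two bounds is positive, since $4.8\sigma^3-3\sigma^2\ge-0.18$. Further,

$$
D(yY)-\vartheta D(g_2Y)\ge1.4yY,\qquad D\Psi-\vartheta DC\ge-6.5|a|b^2r\ge-0.45yY ,
$$

where we used $yY\ge b^2r^{5/2}$. Thus *for $-1\le a\le0$ and every $B\neq0$, the frequency $\omega_t$ increases strictly with $r$ throughout the region (21).*

The dependence on the field is simpler, and we treat both signs of $a$ together. Write $\partial=b\,\partial_b$, so that $\partial\omega_t=\partial\Omega_\varphi-\vartheta\,\partial F$. We have $\partial W>0$ and $\partial Y\ge Y$. The four magnetic pairs are

$$
(1+\vartheta g)\partial W>0,\qquad 2\partial Y-\vartheta g_1\Big(\partial Y-\frac{yY}{1+y}\Big)\ge1.35Y,
$$

$$
y(\partial Y+Y)-\vartheta g_2(\partial Y+\eta Y)>0,\qquad 2\Psi-\vartheta\,\partial C\ge-17|a|b^2r\ge-0.5Y .
$$

The last line uses $\partial C\le2.25C$, $Y\ge0.79b\sqrt r$ and $b\sqrt r\le w/3$. Thus *$\omega_t$ increases strictly with $B^2$ throughout the region (21), for every spin.*

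We next bound $\omega_t$ from below. Concavity also gives $\Omega_\theta\le\Omega_{\theta\rm K}+\vartheta_{\rm K}(F-F_{\rm K})$, and so

$$
\omega_t\ge\omega_{t\rm K}+W+(2+y-\vartheta_{\rm K}g_2)Y+\vartheta_{\rm K}(gW-g_1Y)+\Psi-\vartheta_{\rm K}C .\tag{31}
$$

A subscript 0 will denote the value at $a=0$, for the same $r$ and $b$. We have $y\ge y_0$, and $W\ge W_0$ because $(1-y)(1+S)$ decreases with $a^2$. It follows that $Y\ge(1-3e)Y_0$ for $a\ge0$, and $Y\ge Y_0$ for $a\le0$.

Let $a\ge0$, so that $\vartheta_{\rm K}\le0.63$. By Eq. (20), $\eta U=2(r-1)/(X'J/U+2k)$, which increases with $U$ while $v<1$. Hence $gW-g_1Y=g(\eta U-U_{\rm K})\ge0$. Also $\Psi\ge3.9ab^2r\ge\vartheta_{\rm K}C$, and $\omega_{t\rm K}\ge w(4e-3d)/[2(1+e)]\ge1.29aw^2$. Therefore

$$
\omega_t\ge1.29aw^2+W+(2+y-\vartheta_{\rm K}g_2)Y>0,\qquad \vartheta_{\rm K}g_2\le\min(y,16ey).\tag{32}
$$

A period fixes $|\omega_t|$. Positivity and convexity in the prograde case, and monotonicity in the retrograde case, now give the count:

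*For every spin and every $B\ne0$, at most two prograde and at most two retrograde slightly tilted orbits with $r\ge6M$ have a given precession period. Two such prograde orbits precess in the same sense and lie on opposite sides of the unique minimum of $\omega_t$. Two such retrograde orbits precess in opposite senses.*

Radial stability was not assumed, and imposing it can only remove orbits.

We now turn to M87*. For $M=6.5\times10^9M_\odot$ the period is $T\simeq6.394\times10^{-3}/|\omega_t|$ years [8]. The observed $T\ge10.77$ years means $\omega_t\le5.94\times10^{-4}$. For a nonrotating hole at $r=6$, Eq. (23) gives, in agreement with Ref. [7],

$$
\omega_6(B)=6^{-3/2}\Big[(1+9B^2)^2\sqrt{\frac{1+81B^2}{1-9B^2}}-1\Big].\tag{33}
$$

We claim that for $B\le0.0118$ every prograde orbit with $r\ge6$ has $\omega_t\ge\omega_6(B)$.

For $r\ge8$, Eq. (32) gives $\omega_t\ge W_0(8)>19b$, whereas $\omega_6<17.2b$. For $6\le r\le8$ we have $y<0.0023$ and $Y_0\le1.016b\sqrt r$. The nonrotating frequency is exactly $\omega_{t0}=W_0+(2+y_0)Y_0$, so Eq. (32) gives

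$$
\omega_t-\omega_{t0}\ge1.29aw^2-4e(2+y_0)Y_0\ge\frac ar\Big(\frac{1.29}{r^2}-8.2b\Big)\ge0 .
$$

Since $\omega_{t0}$ increases with $r$, the claim follows.

Lowering $B$ at fixed $r$ and $a$ keeps an orbit timelike and lowers $\omega_t$. As $\omega_6(0.0118)=5.97\times10^{-4}$, all stronger fields are excluded:

$$
BM<0.0118\qquad\text{(prograde, any spin, any } r\ge6M).\tag{34}
$$

The bound is sharp to the digits shown. Indeed $\omega_6(0.0117)=5.87\times10^{-4}$ lies in the observed range, and that orbit is stable [10].

Knowledge of the spin strengthens the bound. Put $\bar S=\sqrt{1+2br^2(r-1)}$. Then $W\ge w(\bar S-1)$ and $2Y\ge br^2w\ge w(\sqrt{1+2br^3}-\bar S)$. Equation (32) therefore gives

$$
\omega_t\ge1.29aw^2+\sqrt{w^2+2b}-w .
$$

It follows that $2b\le\omega_t^2+2w(\omega_t-1.29aw^2)$. Maximizing over $w$, we find for $a>0$

$$
B^2\le2\omega_t^2+1.36\,a^{-1/2}\omega_t^{3/2}.\tag{35}
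$$

By Eq. (18), the powers of $a$ and $\omega_t$ in the last term are optimal, and its coefficient cannot be lowered below $16/6^{3/2}\simeq1.09$. For M87*, Eq. (35) gives $BM<4.6\times10^{-3}(a/M)^{-1/4}$.

For retrograde orbits, $\vartheta_{\rm K}\le1/2$, $g_1,g_2\le0$ and $yY+\Psi-C/2\ge0$. Equation (31) then gives $\omega_t\ge\omega_{t\rm K}+0.788W_0+2Y_0$. At $r=6$ and $B=0.06$ we have $\omega_{t\rm K}>-0.012$, $W_0>0.0105$ and $Y_0>0.0025$. Hence $\omega_t>1.2\times10^{-3}$, which is too fast. Since $\omega_t$ increases with both $r$ and $B$,

$$
BM<0.06\qquad\text{(retrograde, any spin, any } r\ge6M).\tag{36}
$$

These bounds do not require a single warp radius. Suppose that a disk occupying $r\ge6M$ precesses rigidly at a positively weighted mean of the frequencies of its rings, as in Ref. [4]. Then some ring has $\omega_t$ no larger than the mean. So Eqs. (34)–(36) hold for every surface density profile.

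We have used the angle $\varphi$ of Ref. [8]. Regularity of the axis assigns it the period $2\pi(1+a^2B^4)$ [15], which does not affect the results of order $B^2$. Up to an overall constant, it multiplies $\Omega_\theta$ in $\omega_t$ by $1+a^2B^4<1.0014$. Since $K\ge0.44$, the correspondingly rescaled $\vartheta$ still obeys Eq. (27), so convexity and monotonicity in $r$ are unchanged. They are also unchanged by adding a constant to $\omega$, as is done in Ref. [9].

## IV. DISCUSSIONS AND CONCLUSIONS

We have shown that the rotating Melvin black hole has no tilted spherical orbits, and we have constructed the spheroidal orbits that replace them. Equations (10) and (15) give their conserved quantities and precession to order $B^2$ at every spin and tilt. They reproduce the published numerical frequencies, and they show that polar orbits do feel the field.

For slightly tilted orbits with $r\ge6M$, the degeneracy found in Ref. [8] is at most twofold for every spin and field strength. The prograde pair is separated by a longest period. The retrograde pair can be told apart by the sense of the precession relative to the rotation of the disk. For M87* we obtain $BM<0.0118$ for a prograde disk and $BM<0.06$ for a retrograde one, independently of the spin and the disk profile.

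The exact statements concern the limit of zero tilt and neutral geodesic motion. At finite tilt we have counted the orbits only in the weak-field zone of Eq. (17), and the retrograde bound is not claimed to be sharp. The prograde bound corresponds to about $4\times10^7$ G, far above the $1$–$30$ G inferred for the emitting plasma [16]. For a field of that size the magnetic correction at the warp radius is negligible, and the second prograde orbit is absent, because Eq. (23) gives $\omega_t=O(B)$ on the whole outer branch. Pressure and magnetic stresses in the disk lie outside the geodesic model and need a separate treatment.
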